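\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\nn}{\mathbf n}
\newcommand{\pa}{\partial}
\newcommand{\mres}{\llcorner}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{\mathbf{var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
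\numberwithin{equation}{section}

\title[Free boundary Brakke flows in general domains]{Canonical multi-phase free boundary Brakke flows in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every partition of finite energy of a $C^2$ domain is the initial datum of a global canonical multi-phase free boundary Brakke flow, for all surface tensions and wetting energies obeying the triangle inequality. For equal tensions and no wetting energy the flow is integer rectifiable up to the boundary. At almost every time, however large, it then puts no mass where the boundary has negative mean curvature nor, in the plane, where the boundary has nonzero curvature. Under a density ratio bound on the datum, a uniformly $C^3$ boundary carries no mass at every time of an initial interval.
\end{abstract}
\maketitle

\section{Introduction}

Mean curvature flow, the steepest descent of area, describes how surface tension moves the interfaces between the grains of a polycrystal. Grains disappear and junctions collide in finite time, so a global theory needs weak solutions. BV solutions \cite{LS} keep track of the grains, but their existence is in general conditional on convergence of the energy. Brakke's varifold solutions \cite{Brakke} exist unconditionally \cite{KT}, but the definition lets them vanish at any moment. Stuvard--Tonegawa \cite{ST} excluded this by requiring that the mean curvature of the varifolds transport the grains, and called such flows \emph{canonical}. Recent constructions without boundary include those of De Gennaro--Stuvard \cite{DGS}, for two phases, and of Laux--Takasao \cite{LT}, from an Allen--Cahn system.

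We consider flows in a container $\Omega$ whose interfaces slide along the \emph{wall} $\pa\Omega$. Mizuno--Tonegawa \cite{MT} and Kagaya \cite{Kagaya} obtained two-phase free boundary Brakke flows from the Allen--Cahn equation. Edelen \cite{Edelen} constructed free boundary flows starting from integral currents by Ilmanen's elliptic regularization \cite{Ilmanen} and developed their general theory, which was continued by Bao \cite{Bao}. Two phases with a prescribed contact angle were treated by Hensel--Laux \cite{HL} and Tashiro \cite{Tas2}. The only existence theorem we know for canonical multi-phase free boundary flows is due to Scapin \cite{Scapin}, who runs the scheme of \cite{KT,ST} on a reflected datum. It requires $\Omega$ to be a halfspace, the surface tensions to be equal, the contact angle to be right, and the initial grains to satisfy a condition (A3) along the wall. General domains are left open there, and \cite[Appendix C]{Scapin} explains why reflection does not reach them. We remove all four restrictions.

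\begin{assumption}\label{ass}
Let $n\ge1$ and $N\ge2$.
\begin{itemize}
\item[(H1)] $\Omega\subset\R^{n+1}$ is open, possibly unbounded, with boundary of class $C^2$.
\item[(H2)] The surface tensions $\sigma_{ij}=\sigma_{ji}$ are positive for $i\ne j$ and zero for $i=j$. The wetting energies $\beta_i$ are nonnegative. For all $i,j,k\in\{1,\dots,N\}$,
\[
\sigma_{ij}\le\sigma_{ik}+\sigma_{kj},\qquad|\beta_i-\beta_j|\le\sigma_{ij}.
\]
\item[(H3)] $\E_0=\{E_{0,i}\}_{i=1}^N$ is a partition of $\Omega$ into sets of locally finite perimeter, with
\[
\F_0:=\sum_{i<j}\sigma_{ij}\Ha^n(\pa^*E_{0,i}\cap\pa^*E_{0,j}\cap\Omega)+\sum_i\beta_i\Ha^n(\pa^*E_{0,i}\cap\pa\Omega)<\infty.
\]
\end{itemize}
\end{assumption}

We call the coefficients \emph{standard} if $\sigma_{ij}=1$ for $i\neq j$ and $\beta_i=0$, as in \cite{Scapin}. In outline, our results are the following. Precise statements are in Section \ref{sec:results}.

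\begin{theorem}\label{thm:A}
Under Assumption \ref{ass} there is a global canonical free boundary Brakke flow $\{V_t\}_{t\ge0}$ in $\Omega$ starting from $\E_0$. If the coefficients are integers, $V_t$ is integer rectifiable up to the wall for a.e.\ $t$.
\end{theorem}

\begin{theorem}\label{thm:B}
For standard coefficients and a.e.\ $t\in(0,\infty)$, this flow has no mass on the strictly mean concave part of the wall. If $n=1$, it has none on the strictly convex part either.
\end{theorem}

\begin{theorem}\label{thm:C}
In a uniformly $C^3$ domain, a density ratio bound on the initial datum forces any integral free boundary Brakke flow of bounded mass to have unit density for a.e.\ $t<T_0$ and no mass on the wall for \emph{every} $t<T_0$, for some $T_0>0$.
\end{theorem}

In the halfspace, Scapin proved the last conclusion for his flow and a.e.\ $t<T_0$, and left open whether it holds for every $t<T_0$. Theorem \ref{thm:C} applies to his flow and settles this.

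\subsection{Strategy of the proof}
We use elliptic regularization, in which the wall is a constraint and nothing has to be reflected. The proof of Theorem \ref{thm:A} combines ideas from Ilmanen's scheme \cite{Ilmanen}, from its versions for free boundaries \cite{Edelen}, contact angles \cite{Tas2} and clusters \cite{SW}, and from the derivations of the transport law in \cite{ST,Tas1,Tas3}. None of these works covers our setting, so we give the whole argument.

One elementary fact is used twice: a vector field whose divergence is a measure is tangent to every $C^1$ hypersurface that it charges (Lemma \ref{lem:tangency}). Applied to the space-time boundary of a grain, it gives the transport law. Applied to the wall, it shows that mass on the wall has zero normal velocity.

\subsection{Concentration of mass on the free boundary}
The definition of the flow allows $\|V_t\|(\pa\Omega)>0$; indeed the wall itself is a static solution. Whether such mass can arise from a datum that has none is discussed in \cite[Section 8]{MT} and \cite[Section 1.2]{Scapin}. Mean convex two-phase flows are well understood \cite{EHIZ}, but for general data we know of no earlier result excluding this mass beyond a short time.

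Theorem \ref{thm:B} rests on a balance of forces. A sheet lying on a curved wall does not move, so the wall must hold it against its own curvature. The wall acts on the approximate flows only along their contact set, and only by pulling outwards. For a concave wall this is the wrong direction. For a convex wall it is the right one, but minimality makes every contact quantitatively transversal, and in the plane the contacts are then too few to hold an arc.

We do not decide whether, at large times, our flow can charge a flat wall, or a mean convex wall when $n\ge2$. Some canonical flows do charge a flat wall: Appendix \ref{app} gives an example, which answers a question of \cite[Section 1.2]{Scapin} for general Brakke flows.

\section{Definitions, notations and main results}

Balls $B_r(x)$ are open, and $\mu(\varphi)=\int\varphi\,d\mu$. The signed distance $d$ from $\pa\Omega$ is positive in $\Omega$ and of class $C^2$ in an open neighborhood $\cN$ of $\pa\Omega$. On $\cN$ we put
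\[
\nn=-\nabla d,\qquad\kappa=\dv\nn.
\]
On the wall these are the outer normal and the mean curvature, with $\kappa>0$ if $\Omega$ is a ball. We write $\cT$ for the $C^1_c$ vector fields tangent to the wall. The symbol $\nabla$ always refers to space variables. We fix a nondecreasing $\eta\in C^1(\R)$ with $\eta(s)=s$ for $|s|\le1/2$ and $\eta(s)=\pm1$ for $\pm s\ge2$.

\subsection{Varifolds and partitions}
Our varifold notation is that of \cite{Allard}. A plane $S$ is identified with its orthogonal projection, $\dv_Sg=S:\nabla g$, and $\delta V(g)=\int\dv_Sg\,dV$. The multiplicity one varifold of a rectifiable set $\Gamma$ is $\var(\Gamma)$.

A \emph{partition} $\E=\{E_i\}_{i=1}^N$ of $\Omega$ consists of disjoint subsets, of locally finite perimeter in $\R^{n+1}$, which cover almost all of $\Omega$. Let $\nu_i$ be the outer normal of $E_i$ and $I_{ij}=\pa^*E_i\cap\pa^*E_j\cap\Omega$. Then $\Ha^n$-a.e.\ point of $\Omega$ either has density one for some $E_i$ or lies in exactly one $I_{ij}$, $i<j$ \cite[Theorem 4.17]{AFP}. Set
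\[
V_\E=\sum_{i<j}\sigma_{ij}\var(I_{ij})+\sum_i\beta_i\var(\pa^*E_i\cap\pa\Omega),\qquad\mu_\E=\|V_\E\|.
\]
Including the wall term in the varifold is the way contact angles are encoded in \cite{KagT}. We denote by $\theta_*$ the least positive number among the $\sigma_{ij}$ and $\beta_i$.

\subsection{Free boundary Brakke flows}
\begin{definition}\label{def:brakke}
A family $\{V_t\}_{t\ge0}$ of $n$-varifolds supported in $\overline\Omega$, with weights $\mu_t$, is a \emph{free boundary Brakke flow} if the following hold.
\begin{itemize}
\item[(a)] For a.e.\ $t$, $V_t$ is rectifiable, and there is a field $h(\cdot,t)$ with $h\cdot\nn=0$ $\mu_t$-a.e.\ on $\pa\Omega$ and
\begin{equation}\label{eq:fb}
\delta V_t(g)=-\int h\cdot g\,d\mu_t\qquad\text{for all }g\in\cT.
\end{equation}
\item[(b)] The $\mu_t$ are locally bounded, locally uniformly in $t$, and $h\in L^2_{\rm loc}(\mu_t\,dt)$.
\item[(c)] For all $0\le t_1<t_2$ and all nonnegative $\varphi\in C^1_c(\R^{n+1}\times[0,\infty))$ with $\nabla\varphi\cdot\nn=0$ on $\pa\Omega$,
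\begin{equation}\label{eq:brakke}
\mu_t(\varphi(\cdot,t))\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\varphi|h|^2+\nabla\varphi\cdot h+\pa_t\varphi\big)\,d\mu_t\,dt.
\end{equation}
\end{itemize}
The flow is \emph{integral} if $V_t$ is integral in $\R^{n+1}$ for a.e.\ $t$. This is the class used in \cite{Edelen,Scapin}.
\end{definition}

\subsection{Free boundary BV flows}
\begin{definition}
Partitions $\E(t)$ of uniformly bounded energy form a \emph{generalized free boundary BV flow} with velocities $v_i$ if $v_i$ is square integrable on $\pa^*E_i(t)\cap\Omega$ with respect to $d\Ha^n dt$, if $v_i\nu_i=v_j\nu_j$ on $I_{ij}(t)$, and if
\begin{equation}\label{eq:transport}
\int_{E_i(t)}\varphi\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{E_i(t)}\pa_t\varphi\,dx\,dt+\int_{t_1}^{t_2}\!\!\int_{\pa^*E_i(t)\cap\Omega}\varphi\,v_i\,d\Ha^n dt
\end{equation}
for all $0\le t_1<t_2$ and $\varphi\in C^1_c(\R^{n+1}\times[0,\infty))$. They form a \emph{free boundary BV flow} on $[0,T)$ if moreover, for a.e.\ $t<T$ and all $g\in\cT$,
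\begin{gather*}
\delta V_{\E(t)}(g)=-\sum_{i<j}\sigma_{ij}\int_{I_{ij}(t)}v_i\,\nu_i\cdot g\,d\Ha^n,\\
\mu_{\E(t)}(\R^{n+1})+\sum_{i<j}\sigma_{ij}\int_0^t\!\!\int_{I_{ij}(s)}v_i^2\,d\Ha^n ds\le\mu_{\E(0)}(\R^{n+1}).
\end{gather*}
A free boundary Brakke flow is \emph{canonical} if it comes with a generalized free boundary BV flow such that $\mu_{\E(t)}\le\mu_t$ and $v_i=h\cdot\nu_i$.
\end{definition}

\subsection{Main results}\label{sec:results}
\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there are a free boundary Brakke flow $\{V_t\}_{t\ge0}$ and partitions $\E(t)$ of $\Omega$ with the following properties.
\begin{enumerate}
\item $\E(0)=\E_0$, $V_0=V_{\E_0}$, and $\mu_t\wto\mu_0$ as $t\to0^+$.
\item Inequality \eqref{eq:brakke} holds without the condition on $\nabla\varphi\cdot\nn$, and for all $t$
\[
\mu_t(\R^{n+1})+\int_0^t\!\!\int|h|^2\,d\mu_s\,ds\le\F_0.
\]
Almost everywhere, $h$ is orthogonal to the tangent plane and vanishes on the wall.
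\item For a.e.\ $t$ and $\mu_t$-a.e.\ $x\in\overline\Omega$, the multiplicity $\theta(x)$ of $V_t$ is a finite sum of numbers $\sigma_{ij}$, $\beta_i$, repetitions allowed. If also $x\in\Omega$ and $\theta(x)<2\min_{k\ne l}\sigma_{kl}$, then $x\in I_{ij}(t)$ and $\theta(x)=\sigma_{ij}$ for some $i\ne j$.
\item The flow is canonical, with $\mu_{\E(t)}\le\mu_t$ for every $t$, and
\[
\Leb^{n+1}(E_i(t)\triangle E_i(s))\le\theta_*^{-1}\F_0\,|t-s|^{1/2}.
\]
\item For $t>0$ the sets $E_i(t)$ are open. The set $\Gamma(t)=\Omega\setminus\bigcup_iE_i(t)$ contains $\Omega\cap\spt\mu_t$, and $\Ha^n(\Gamma(t))\le C(n)\,\theta_*^{-1}\F_0$.
\item If $\mu_t=\mu_{\E(t)}$ for a.e.\ $t<T$, then $\E(t)$ is a free boundary BV flow on $[0,T)$. For standard coefficients, this is the case if $V_t$ has unit density and $\mu_t(\pa\Omega)=0$ for a.e.\ $t<T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take standard coefficients and a halfspace, and let $\Gamma_0$, $E_{0,i}$ satisfy (A1) and (A2) of \cite{Scapin}. Then (H3) holds and $\mu_{\E_0}\le\Ha^n\mres\Gamma_0$, with equality if almost all of $\Gamma_0$ is reduced boundary. Replacing $V_0$ by $\var(\Gamma_0)$ preserves \eqref{eq:brakke}. This recovers the existence theorem of \cite{Scapin} without (A3). We do not treat the data of infinite area of \cite[Appendix B]{Scapin}.
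\end{remark}

\begin{theorem}\label{thm:wall}
Let all $\beta_i$ be zero and all $\sigma_{ij}$ be integers. For a.e.\ $t>0$, the flow constructed for Theorem \ref{thm:main} satisfies
\begin{enumerate}
\item $\mu_t(\pa\Omega\cap\{\kappa<0\})=0$;
\item $\mu_t(\pa\Omega\cap\{\kappa\ne0\})=0$, if $n=1$.
\end{enumerate}
In particular $\mu_t(\pa\Omega)=0$ for a.e.\ $t>0$ if $\Omega$ is the exterior of a strictly mean convex body, or a planar domain whose boundary has nonzero curvature almost everywhere.
\end{theorem}

We say that $\Omega$ is \emph{uniformly $C^3$} if, for some $r_1>0$, the function $d$ is $C^3$ with bounded derivatives on $\{|d|<r_1\}$. On that set, $\tilde x=x-2d(x)\nabla d(x)$ is the reflection across the wall.

\begin{theorem}\label{thm:short}
Let $\Omega$ be uniformly $C^3$. Let $\{V_t\}$ be any integral free boundary Brakke flow in $\Omega$ with $\mu_t(\R^{n+1})\le M$ for all $t$ and $\mu_0(\pa\Omega)=0$. Suppose that, for some $r_0,\delta_0>0$,
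\begin{equation}\label{eq:ratio}
\mu_0(B_r(y))+\mu_0(\{x:|d(x)|<r_1,\ \tilde x\in B_r(y)\})\le(2-\delta_0)\,\omega_nr^n
\end{equation}
for all $y\in\overline\Omega$ and $r<r_0$. Then there is $T_0=T_0(n,\Omega,r_0,\delta_0,M)>0$ such that $V_t$ has unit density for a.e.\ $t<T_0$, and $\mu_t(\pa\Omega)=0$ for every $t\in[0,T_0)$.
\end{theorem}

In a halfspace, the density ratio hypothesis of \cite{Scapin} implies \eqref{eq:ratio}. For standard coefficients, Theorems \ref{thm:main} and \ref{thm:short} together give a free boundary BV flow on $[0,T_0)$.

\section{Preliminaries}

\subsection{Three theorems on varifolds}
\begin{theorem}[{\cite[5.5, 5.6, 6.4]{Allard}}]\label{thm:allard}
{\rm(a)} An $m$-varifold with locally bounded first variation, whose weight has positive upper $m$-density almost everywhere, is rectifiable.

{\rm(b)} Let $V_k$ be rectifiable $m$-varifolds in an open set, with multiplicity at least $\theta_*>0$ and with $\|V_k\|+\|\delta V_k\|$ locally uniformly bounded. Then a subsequence converges to a rectifiable varifold with multiplicity at least $\theta_*$. The limit is integral if the $V_k$ are.
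\end{theorem}

\begin{theorem}[{Strong constancy lemma \cite{Allard86}, \cite[Lemma 4.3]{DDG}}]\label{thm:constancy}
Let $V_k$ be $m$-varifolds supported in a fixed compact set, with $\|V_k\|+\|\delta V_k\|$ of uniformly bounded total mass. If $\int|S-\Pi|\,dV_k\to0$ for a fixed $m$-plane $\Pi$, then a subsequence of the projected measures $\Pi_\#\|V_k\|$ converges in total variation.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Menne}}]\label{thm:menne}
Let $V$ be an integral $m$-varifold with locally bounded first variation, and let $-\mathbf h\|V\|$ be the absolutely continuous part of $\delta V$. Then $\|V\|$ is concentrated on countably many $m$-dimensional $C^2$ submanifolds, and on each of them $\mathbf h$ is $\|V\|$-a.e.\ its mean curvature vector.
\end{theorem}

In particular $\mathbf h$ is a.e.\ orthogonal to the tangent plane. Two $C^2$ hypersurfaces have the same mean curvature a.e.\ on their intersection, so for $m=n$ we also get $\mathbf h=-\kappa\nn$ at $\|V\|$-a.e.\ point of $\pa\Omega$.

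\subsection{Lower semicontinuity}
The next lemma is classical; compare \cite{AB}.

\begin{lemma}\label{lem:lsc}
If $\E^k\to\E$ in $L^1_{\rm loc}$ and $\varphi\ge0$ is continuous, then $\mu_\E(\varphi)\le\liminf_k\mu_{\E^k}(\varphi)$.
\end{lemma}
\begin{proof}
By monotone convergence we may take $\varphi$ compactly supported. Regard $\R^{n+1}\setminus\Omega$ as a further grain with label $0$, and put $\sigma_{00}=0$ and $\sigma_{0i}=\sigma_{i0}=\beta_i+L$, where $L=\max_{i,j\ge1}\sigma_{ij}$. By (H2) the triangle inequality holds for all labels $0,\dots,N$.

Let $f_l$ be the function equal to $\sigma_{li}$ on the grain $i$. Across an interface between $i$ and $j$ it jumps by at most $\sigma_{ij}$, with equality if $l=i$. Hence $\mu_\E+L\Ha^n\mres\pa\Omega$ is the least measure above all the $|\nabla f_l|$, and
\[
\mu_\E(\varphi)+L\int_{\pa\Omega}\varphi\,d\Ha^n=\sup\Big\{\sum_l|\nabla f_l|(\varphi_l):\varphi_l\in C_c,\ \varphi_l\ge0,\ \sum_l\varphi_l\le\varphi\Big\}.
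\]
The right side is a supremum of lower semicontinuous functionals.
\end{proof}

\subsection{The reaction of the wall}
The following is known \cite{Edelen,DeMasi}. We include the proof because the sign of $\lambda_V$ matters later.

\begin{lemma}\label{lem:reaction}
Let $V$ be an $n$-varifold in an open set $O$, supported in $\overline\Omega$. Suppose that $h\in L^1_{\rm loc}(\|V\|)$ satisfies $h\cdot\nn=0$ on $\pa\Omega$, and that $\delta V(g)=-\int h\cdot g\,d\|V\|$ for all $g\in\cT$ supported in $O$. Then $S=T_x\pa\Omega$ for $V$-a.e.\ $(x,S)$ with $x\in\pa\Omega$. Moreover there is a nonnegative Radon measure $\lambda_V$ on $\pa\Omega\cap\spt\|V\|$ such that, for all $g\in C^1_c(O;\R^{n+1})$,
\begin{equation}\label{eq:reaction}
\delta V(g)=-\int h\cdot g\,d\|V\|+\int_{\pa\Omega}\kappa\,g\cdot\nn\,d\|V\|+\int g\cdot\nn\,d\lambda_V.
\end{equation}
For $y$ in a compact set $K$ and small $r$ with $B_{4r}(y)\subset O$,
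\begin{equation}\label{eq:varbound}
\|\delta V\|(B_{3r}(y))\le C(\Omega,K)\int_{B_{4r}(y)}(r^{-1}+|h|)\,d\|V\|.
\end{equation}
\end{lemma}
\begin{proof}
For $\phi\in C^1_c(O\cap\cN)$, the field $\phi\,\eta(d/s)\nn$ belongs to $\cT$. Therefore
\[
\frac1s\int\phi\,\eta'(d/s)|S\nn|^2\,dV=\int\eta(d/s)\big(\dv_S(\phi\nn)+\phi\,h\cdot\nn\big)\,dV.
\]
As $s\to0^+$ the right side tends to
\[
\lambda_V(\phi):=\int_{\{x\in\Omega\}}\big(\dv_S(\phi\nn)+\phi\,h\cdot\nn\big)\,dV.
\]
The left side shows that $\lambda_V$ is a nonnegative measure on $\pa\Omega\cap\spt\|V\|$. Since the left side stays bounded, $S\nn=0$ a.e.\ on the wall, and there $\dv_S(\phi\nn)=\phi\kappa$. This proves \eqref{eq:reaction} for $g=\phi\nn$, and every $g$ is the sum of such a field and an element of $\cT$. Taking for $\phi$ a cutoff between $B_{3r}(y)$ and $B_{4r}(y)$ gives \eqref{eq:varbound}.
\end{proof}

\subsection{Tangency}
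Results of the next type appear for $L^2$ flows in \cite{MR,ST,Tas3}. This form needs no density bound.

\begin{lemma}\label{lem:tangency}
Let $\mu$ be a Radon measure on an open set $O\subset\R^m$ and let $b\in L^1_{\rm loc}(\mu;\R^m)$ be such that $\dv(b\mu)$ is a Radon measure. If $f\in C^1(O)$, then $b\cdot Df=0$ $\mu$-a.e.\ on $\{f=0\}$.
\end{lemma}
\begin{proof}
For $\varphi\in C^1_c(O)$, test $\dv(b\mu)$ with $s\,\eta(f/s)\varphi$. This gives $\int\varphi\,\eta'(f/s)\,b\cdot Df\,d\mu=O(s)$. Let $s\to0^+$ and use dominated convergence.
\end{proof}

\subsection{Monotonicity}
We need Huisken's formula \cite{Huisken} and a reflected version in the style of \cite{MT,Edelen}. Let $\rho_\tau(\xi)=(4\pi\tau)^{-n/2}e^{-|\xi|^2/4\tau}$ and $G_\tau=\psi^2\rho_\tau$, where $0\le\psi\le1$ is smooth, supported in $B_R$ and equal to $1$ on $B_{R/2}$. We consider two cases.
\begin{itemize}
\item[(I)] $B_{2R}(y)\subset\Omega$, and $F_{y,s}(x,t)=G_{s-t}(x-y)$.
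\item[(II)] $\Omega$ is uniformly $C^3$, $R=r_1/2$, $y\in\overline\Omega$, and $F_{y,s}(x,t)=G_{s-t}(x-y)+G_{s-t}(\tilde x-y)$.
\end{itemize}
In case (II) we have $|\tilde x-y|\ge d(x)$ for $0\le d(x)<r_1$. So the second term vanishes for $d(x)\ge R$, and we extend it by zero to the rest of $\Omega$.

\begin{lemma}\label{lem:mono}
Let $\{V_t\}$ be a free boundary Brakke flow with $\mu_t(\R^{n+1})\le M$ and with $h$ a.e.\ orthogonal to the tangent plane. In both cases, for $0\le t_1<t_2<s\le t_1+1$,
\[
\mu_{t_2}(F_{y,s}(\cdot,t_2))\le e^{C(s-t_1)^{1/5}}\big(\mu_{t_1}(F_{y,s}(\cdot,t_1))+CM(s-t_1)\big),
\]
where $C$ depends only on $n$, $R$ and, in case {\rm(II)}, $\Omega$.
\end{lemma}
\begin{proof}
Put $\tau=s-t$. We claim that each summand $G$ of $F=F_{y,s}$ satisfies on $\overline\Omega$, for every $n$-plane $S$,
\begin{equation}\label{eq:kernel}
\pa_tG+S:\nabla^2G+\frac{|S^\perp\nabla G|^2}{G}\le C\tau^{-4/5}G+C.
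\end{equation}
Let $q$ be $|x-y|^2$ or $|\tilde x-y|^2$ accordingly. Where $q\ge R^2/4$ the left side is bounded. Elsewhere it equals
\[
G\Big(\frac n{2\tau}-\frac{S:\nabla^2q}{4\tau}+\frac{|\nabla q|^2-4q}{16\tau^2}\Big),
\]
which is zero for $q=|x-y|^2$. For $q=|\tilde x-y|^2$, the differential of $\tilde x$ is an orthogonal matrix up to an error $O(d)$, and $d\le q^{1/2}$. Hence $\nabla^2q=2I+O(q^{1/2})$ and $|\nabla q|^2=4q+O(q^{3/2})$, and the expression is at most $CG(q^{1/2}\tau^{-1}+q^{3/2}\tau^{-2})$. This is at most $C\tau^{-4/5}G$ if $q\le\tau^{4/5}$, and is bounded otherwise by the Gaussian decay. This proves \eqref{eq:kernel}.

Now $F$ is $C^2$ up to the wall and $\nabla F\cdot\nn=0$ there, by symmetry in case (II). By \eqref{eq:fb}, the integrand in \eqref{eq:brakke} may be replaced by $-F|h|^2+2\nabla F\cdot h+S:\nabla^2F+\pa_tF$. Since $h=S^\perp h$, this is at most the sum of the left sides of \eqref{eq:kernel}. Gronwall's lemma concludes.
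\end{proof}

\section{Existence of a limit flow}

\subsection{The construction of the approximate flow}
Write points of $\R^{n+2}$ as $(x,z)$ and let $e_z$ be the last coordinate vector. Our notation for partitions and Lemmas \ref{lem:lsc} and \ref{lem:reaction} apply to the cylinder $\Omega\times\R$. Among the partitions $\cP$ of the cylinder which agree with $\E_0\times\R$ in $\{z<0\}$, minimize
\[
J_\eps(\cP)=\frac1\eps\int_{\{z\ge0\}}e^{-z/\eps}\,d\mu_\cP.
\]
On this class $J_\eps(\cP)+\F_0=\eps^{-1}\int e^{-|z|/\eps}d\mu_\cP$. So BV compactness and Lemma \ref{lem:lsc} give a minimizer $\cP^\eps=\{P^\eps_i\}$, and $J_\eps(\cP^\eps)\le J_\eps(\E_0\times\R)=\F_0$. Let $W^\eps=V_{\cP^\eps}$.

If $Y\in C^1_c(\{z>0\};\R^{n+2})$ is tangent to $\pa\Omega\times\R$, the flow of $e^{z/\eps}Y$ produces competitors. Differentiating $J_\eps$ along it, we find
\begin{equation}\label{eq:EL}
\delta W^\eps(Y)=-\int H\cdot Y\,dW^\eps,\qquad H:=-\eps^{-1}S^\perp e_z.
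\end{equation}
Note that $Se_z=e_z+\eps H$, that $H\cdot e_z=-\eps|H|^2$, and that $H=0$ on the wall.

We pass to the time variable $t=\eps z$. Let $\cW^\eps$ be the image of $\eps W^\eps\mres\{z>0\}$ under $(x,z,S)\mapsto(x,\eps z,S)$, and let $\mu^\eps$ be its projection to $(x,t)$. Since $W^\eps$ is rectifiable, $S$ and $H$ are also $\mu^\eps$-a.e.\ defined functions of $(x,t)$.

Let $\varphi$ be a function and $g$ an $\R^{n+1}$-valued field, both $C^1$ with compact support in $\R^{n+1}\times(0,\infty)$. Taking $Y=\varphi(x,\eps z)e_z$ in \eqref{eq:EL} gives
\begin{equation}\label{eq:vertical}
\int\big((1-\eps^2|H|^2)\pa_t\varphi+\nabla\varphi\cdot H-\varphi|H|^2\big)\,d\mu^\eps=0.
\end{equation}
No boundary condition on $\varphi$ is needed. If $g$ is tangent to the wall, $Y=g(x,\eps z)$ gives
\begin{equation}\label{eq:horizontal}
\int\big(S:\nabla g+H\cdot(g+\eps^2\pa_tg)\big)\,d\mu^\eps=0.
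\end{equation}
If all $\beta_i$ vanish, $W^\eps$ has no mass on the wall. Lemma \ref{lem:reaction} then gives a measure $\lambda^\eps\ge0$, supported in $\spt\mu^\eps\cap(\pa\Omega\times\R)$, such that for \emph{every} $g$
\begin{equation}\label{eq:horizontal2}
\int\big(S:\nabla g+H\cdot(g+\eps^2\pa_tg)\big)\,d\mu^\eps=\int g\cdot\nn\,d\lambda^\eps.
\end{equation}

\begin{lemma}\label{lem:energy}
We have $\|W^\eps\|(\{z=0\})\le\eps\F_0$ and
\[
\int|H|^2d\mu^\eps\le\F_0,\qquad\mu^\eps(\{t_1\le t\le t_2\})\le(t_2-t_1+\eps^2)\F_0.
\]
\end{lemma}
\begin{proof}
Let $m$ and $D^\eps$ be the time marginals of $(1-\eps^2|H|^2)\mu^\eps$ and $|H|^2\mu^\eps$. They are nonnegative, and finite on bounded intervals because $J_\eps(\cP^\eps)<\infty$ and $|H|\le1/\eps$. Use \eqref{eq:vertical} with $\varphi=\zeta(t)\phi(x/R)$, $\phi$ a cutoff, and let $R\to\infty$. This gives $m'=-D^\eps$, so $m$ is a function of the form $m(t)=m_0-D^\eps((0,t])\ge0$. The time marginal of $\mu^\eps$ is $m\,dt+\eps^2D^\eps$. By Fubini's theorem,
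\[
\F_0\ge J_\eps(\cP^\eps)=\frac{\|W^\eps\|(\{z=0\})}\eps+\frac1{\eps^2}\int_{(0,\infty)}e^{-t/\eps^2}(m\,dt+\eps^2dD^\eps)=\frac{\|W^\eps\|(\{z=0\})}\eps+m_0.
\]
All three claims follow.
\end{proof}

Let $\chi^\eps_i(x,t)=\chi_{P_i^\eps}(x,t/\eps)$. The vertical component of the normal to $P^\eps_i$ has size $\eps|H|$. Hence
\begin{equation}\label{eq:BVeps}
\theta_*|\nabla\chi^\eps_i|\le\mu^\eps,\qquad\theta_*|\pa_t\chi_i^\eps|\le|H|\mu^\eps\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
and $\theta_*|\pa_t\chi_i^\eps|(\Omega\times\{0\})\le\eps\F_0$. By Lemma \ref{lem:energy}, for a.e.\ $s<t$ in $\R$,
\begin{equation}\label{eq:holder}
\|\chi_i^\eps(\cdot,t)-\chi_i^\eps(\cdot,s)\|_{L^1(\Omega)}\le\theta_*^{-1}\F_0\big((t-s+\eps^2)^{1/2}+\eps\big).
\end{equation}

\subsection{Passage to the limit}\label{sec:limit}
From now on $\eps\to0$ along a sequence for which $\chi_i^\eps\to\chi_i$ in $L^1_{\rm loc}$ and
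\[
\cW^\eps\wto\cW,\qquad H\cW^\eps\wto v\,\cW,\qquad|H|^2\mu^\eps\wto\cD,\qquad D^\eps\wto D
\]
on $\{t>0\}$. The $L^2$ bound on $H$ guarantees that the second limit has this form, with $\int\varphi|v|^2d\cW\le\cD(\varphi)$ for continuous $\varphi(x,t)\ge0$.

By \eqref{eq:holder}, $\chi_i(\cdot,t)=\chi_{E_i(t)}$ for sets $E_i(t)$ which satisfy the H\"older estimate of Theorem \ref{thm:main}(4), with $E_i(0)=E_{0,i}$. Comparing with averages over short time intervals, \eqref{eq:holder} also gives, for every $t>0$,
\begin{equation}\label{eq:grainconv}
P_i^\eps-(t/\eps)e_z\to E_i(t)\times\R\qquad\text{in }L^1_{\rm loc}(\R^{n+2}).
\end{equation}

Since $\int|S^\perp e_z|^2d\cW^\eps\le\eps^2\F_0$, the measure $\cW$ is carried by planes containing $e_z$. We identify these with $n$-planes in $\R^{n+1}$. From $SH=0$ we get $Sv=0$; in particular $v\in\R^{n+1}$. By Lemma \ref{lem:energy}, $\cW=V_t\,dt$ for $n$-varifolds $V_t$ in $\overline\Omega$ whose weights $\mu_t$ have mass at most $\F_0$. Put $\mu=\mu_t\,dt$ and let $h(x,t)$ be the average of $v(x,t,\cdot)$ over the planes. Then
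\[
\mu^\eps\wto\mu,\qquad H\mu^\eps\wto h\mu,\qquad|h|^2\mu\le\cD.
\]

The limit of \eqref{eq:horizontal}, applied to a countable dense subset of $\cT$, gives \eqref{eq:fb} for a.e.\ $t$. The limit of \eqref{eq:vertical} is
\begin{equation}\label{eq:limit}
\int(\pa_t\varphi+\nabla\varphi\cdot h)\,d\mu=\int\varphi\,d\cD.
\end{equation}
Thus the space-time divergence of $(h,1)\mu$ is a measure. Lemma \ref{lem:tangency} with $f=d$ yields
\begin{equation}\label{eq:hn}
h\cdot\nn=0\qquad\mu\text{-a.e.\ on }\pa\Omega\times(0,\infty).
\end{equation}

By \eqref{eq:limit}, for $\phi\in C^1_c(\R^{n+1})$ the function $t\mapsto\mu_t(\phi)$ has bounded variation on bounded intervals. Using a countable dense set of $\phi$, we redefine $\mu_t$ on a null set of times so that it is weakly right continuous on $[0,\infty)$. At those times $V_t$ is any varifold with weight $\mu_t$. Then \eqref{eq:limit} gives, for all $0\le t_1<t_2$ and $\varphi\in C^1_c(\R^{n+1}\times[0,\infty))$,
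\begin{equation}\label{eq:balance}
\mu_t(\varphi(\cdot,t))\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int(\pa_t\varphi+\nabla\varphi\cdot h)\,d\mu_t\,dt-\int_{\{t_1<t\le t_2\}}\varphi\,d\cD.
\end{equation}

\subsection{Time slices}
Let $W^\eps_t$ be the translate of $W^\eps$ by $-(t/\eps)e_z$, regarded in the slab $\{|z|<1\}$.

\begin{lemma}\label{lem:slices}
For a.e.\ $t>0$ we have $\|W^\eps_t\|\wto\mu_t\times\Leb^1$, and $\|\delta W^\eps_t\|$ is locally uniformly bounded along a subsequence depending on $t$.
\end{lemma}
\begin{proof}
The mass of $W^\eps_t$ is at most $(2+\eps)\F_0$. The quantity $\int|H|^2dW^\eps_t=\eps^{-1}D^\eps((t-\eps,t+\eps))$ has integral in $t$ at most $2\F_0$. By Fatou's lemma it is bounded along a subsequence for a.e.\ $t$, and \eqref{eq:varbound} gives the second claim.

For $\phi\in C^1_c(\R^{n+1})$, let $m^\eps_\phi$ be the time marginal of $\phi\,(1-\eps^2|H|^2)\mu^\eps$. It converges in distributions to $t\mapsto\mu_t(\phi)$. By \eqref{eq:vertical} it is a function whose variation on an interval $I$ is at most $C_\phi(\mu^\eps(\R^{n+1}\times I)+D^\eps(I))$. If $t$ is not an atom of $D$, its oscillation on $(t-r,t+r)$ therefore tends to zero as $\eps\to0$ and then $r\to0$. Comparing with the average over $(t,t+r)$, we get $m^\eps_\phi(t+\eps z)\to\mu_t(\phi)$ uniformly in $|z|<1$. Hence, for $\zeta\in C_c((-1,1))$,
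\[
\int\phi(x)\zeta(z)\,d\|W^\eps_t\|=\int\zeta(z)\,m_\phi^\eps(t+\eps z)\,dz+O(\eps)\to\mu_t(\phi)\int\zeta\,dz.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:initial}
For every $t\ge0$, $\E(t)$ is a partition and $\mu_{\E(t)}\le\mu_t$. Moreover $\mu_0=\mu_{\E_0}$.
\end{proposition}
\begin{proof}
For a.e.\ $t$ the first claim follows from \eqref{eq:grainconv} and Lemmas \ref{lem:slices} and \ref{lem:lsc}. It extends to every $t\ge0$ by Lemma \ref{lem:lsc} and right continuity. Finally, $\mu_0\ge\mu_{\E_0}$ has mass at most $\F_0$, which is the mass of $\mu_{\E_0}$.
\end{proof}

\section{Rectifiability and integrality of the limit flow}

\begin{proposition}\label{prop:rect}
For a.e.\ $t$, $V_t$ is rectifiable, and $h(\cdot,t)$ is $\mu_t$-a.e.\ orthogonal to the tangent plane and zero on the wall.
\end{proposition}
\begin{proof}
Fix $t$ for which \eqref{eq:fb}, \eqref{eq:hn} and Lemma \ref{lem:slices} hold. By Theorem \ref{thm:allard}(b), a subsequence of $W^\eps_t$ converges to a rectifiable varifold with weight $\mu_t\times\Leb^1$ and multiplicity at least $\theta_*$. Since $(\mu_t\times\Leb^1)(B_r(x,z))\le2r\mu_t(B_r(x))$, the measure $\mu_t$ has positive upper $n$-density almost everywhere. By Lemma \ref{lem:reaction} and Theorem \ref{thm:allard}(a), $V_t$ is rectifiable.

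Thus $\cW$ has a single plane over a.e.\ $(x,t)$. So $h=v$, which is orthogonal to that plane. On the wall the plane is $T_x\pa\Omega$, and \eqref{eq:hn} gives $h=0$.
\end{proof}

The limit of $W^\eps_t$ in this proof is $V_t\times\R$, because a rectifiable varifold is determined by its weight. In particular $V_t$ has multiplicity at least $\theta_*$.

\begin{proposition}\label{prop:density}
Assertion {\rm(3)} of Theorem \ref{thm:main} holds.
\end{proposition}
\begin{proof}
Fix $t$ and the subsequence as above, with $\|\delta W^\eps_t\|\wto\alpha$. At $(\mu_t\times\Leb^1)$-a.e.\ point $X=(x,z)$:
\begin{itemize}
\item the blow-up of $V_t\times\R$ is $\theta\var(\Pi)$ for a hyperplane $\Pi$, where $\theta=\theta(x)>0$;
\item $\alpha(B_r(X))=O(r^{n+1})$;
\item if $x\in\Omega$, the blow-up of $\E(t)\times\R$ has one label $i$ below $\Pi$ and one label $j$ above it. Either $i=j$, or $x\in I_{ij}(t)$.
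\end{itemize}
The last point uses the structure of partitions and the locality of approximate tangent planes.

By a diagonal argument and \eqref{eq:grainconv}, we obtain rescalings $W_k=V_{\cP_k}$ about $X$ of the $W^\eps_t$ such that $W_k\to\theta\var(\Pi)$ and $\|\delta W_k\|\to0$ locally. If $x\in\Omega$, the rescaled wall leaves every compact set and $\cP_k$ converges to the blow-up just described.

Use coordinates $(y,s)\in\Pi\times\Pi^\perp$. For $|y|<1$, let $N_k(y)$ and $N_k'(y)$ be the sums of the multiplicities of $W_k$ at the points $(y,s)$ with $|s|<1/2$ and with $1/2\le|s|<1$, respectively. Apply Theorem \ref{thm:constancy} to $\psi W_k$, where $\psi$ is a cutoff equal to $1$ on $\{|y|\le1,|s|\le1\}$. The mass of $\psi W_k$ in $\{|s|\ge1/2\}$ tends to zero, and the Jacobian of the projection onto $\Pi$ tends to $1$ in mean. By the area formula, $N_k\to\theta$ and $N_k'\to0$ in $L^1(\{|y|<1\})$. Along a subsequence these limits hold for a.e.\ $y$. The finite sums of coefficients form a closed set containing the values $N_k(y)$, so it contains $\theta$.

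Let $x\in\Omega$. For a.e.\ $y$, the label of $\cP_k$ along $\{y\}\times(-1,1)$ is a step function. Its jumps occur exactly at the interface points, and a jump from $a$ to $b$ has multiplicity $\sigma_{ab}$ \cite[Theorem 3.108]{AFP}. Along a further subsequence, for a.e.\ $y$ these functions converge in $L^1(-1,1)$ to $i$ on $\{s<0\}$ and $j$ on $\{s>0\}$. Fix such a $y$. For large $k$ we have $N_k'(y)=0$, so the label is $i$ for $s<-1/2$ and $j$ for $s>1/2$. If $\theta<2\min_{a\ne b}\sigma_{ab}$, there is exactly one jump in between for large $k$. Hence $i\ne j$ and $\theta=\sigma_{ij}$.
\end{proof}

\section{Motion of the grains}

\begin{proposition}\label{prop:transport}
Identity \eqref{eq:transport} holds with $v_i=h\cdot\nu_i$.
\end{proposition}
\begin{proof}
Write $D\chi_i=(\nabla\chi_i,\pa_t\chi_i)$. By \eqref{eq:BVeps} and Lemma \ref{lem:energy}, in $\Omega\times(0,\infty)$ we have
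\[
\theta_*|\nabla\chi_i|\le\mu,\qquad\theta_*\Big|\int\varphi\,d(\pa_t\chi_i)\Big|\le\F_0^{1/2}\|\varphi\|_{L^2(\mu)}\quad\text{for }\varphi\in C_c.
\]
Thus $|D\chi_i|\ll\mu$ there. By De Giorgi's structure theorem, $|D\chi_i|$ is concentrated on countably many $C^1$ hypersurfaces, each of the form $\{f=0\}$ with $Df\ne0$ in some open set, and $D\chi_i$ is a.e.\ parallel to $Df$ on each of them. By \eqref{eq:limit} and Lemma \ref{lem:tangency}, $(h,1)\cdot Df=0$ on $\{f=0\}$, $\mu$-a.e.\ and hence $|D\chi_i|$-a.e. Therefore
\[
\pa_t\chi_i=-h\cdot\nabla\chi_i=(h\cdot\nu_i)\,\Ha^n\mres(\pa^*E_i(t)\cap\Omega)\,dt\qquad\text{in }\Omega\times(0,\infty).
\]
Since $E_i(t)$ is continuous in $L^1$, this gives \eqref{eq:transport} for all $t_1<t_2$ when $\varphi$ is supported away from the wall. No space derivative of $\varphi$ appears in \eqref{eq:transport}. So the general case follows on multiplying $\varphi$ by cutoffs in $x$ which increase to $\chi_\Omega$.
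\end{proof}

\begin{proposition}\label{prop:open}
After changing each $E_i(t)$, $t>0$, by a null set, assertion {\rm(5)} of Theorem \ref{thm:main} holds.
\end{proposition}
\begin{proof}
Put $\Gamma(t)=\{x\in\Omega:(x,t)\in\spt\mu\}$. It contains $\Omega\cap\spt\mu_t$ by right continuity. Off $\spt\mu$ each $\chi_i$ is locally constant in $\Omega\times(0,\infty)$. So $\Omega\setminus\Gamma(t)$ splits into $N$ disjoint open sets, which agree a.e.\ in $\Omega\setminus\Gamma(t)$ with the $E_i(t)$. It remains to bound $\Ha^n(\Gamma(t))$, by the usual clearing out argument.

The results so far show that $\{V_t\}$ is a free boundary Brakke flow to which Lemma \ref{lem:mono} applies; note that \eqref{eq:brakke} follows from \eqref{eq:balance}. Fix a compact $K\subset\Omega$, and $R$ such that case (I) holds for $y$ near $K$. For $\mu$-a.e.\ $(y,t)$ we have $\lim_{s\to t^+}\mu_t(F_{y,s}(\cdot,t))\ge\theta_*$. Hence, for $y$ near $K$ and $0\le t_1<t<t_1+1$,
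\[
\theta_*\le e^{C(t-t_1)^{1/5}}\Big(\int\rho_{t-t_1}(x-y)\,d\mu_{t_1}(x)+C\F_0(t-t_1)\Big).
\]
For fixed $t_1$ the right side is continuous in $(y,t)$, so the inequality holds on $\spt\mu$. Thus, for small $r$ and all $y\in\Gamma(t)\cap K$, we have $\int\rho_{r^2}(x-y)\,d\mu_{t-r^2}\ge\theta_*/2$. If the points $y_l$ are $r$-separated, then $\sum_l\rho_{r^2}(x-y_l)\le C(n)r^{-n}$. So $\Gamma(t)\cap K$ is covered by at most $C(n)\theta_*^{-1}\F_0r^{-n}$ balls of radius $r$. Let $r\to0$ and exhaust $\Omega$.
\end{proof}

\section{Mass on the free boundary}

\subsection{Mean concave walls}
\begin{proposition}\label{prop:concave}
If all $\beta_i$ are zero and all $\sigma_{ij}$ are integers, then $\mu_t(\pa\Omega\cap\{\kappa<0\})=0$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
Take $g=\zeta(t)\phi(x)\nn$ in \eqref{eq:horizontal2}, with $\zeta,\phi\ge0$ and $\phi\in C^1_c(\cN)$, and let $\eps\to0$. Since $\lambda^\eps\ge0$,
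\[
\int\zeta(t)\Big(\delta V_t(\phi\nn)+\int\phi\,h\cdot\nn\,d\mu_t\Big)dt\ge0.
\]
By \eqref{eq:hn}, Lemma \ref{lem:reaction} applies to $V_t$ with this same field $h$. Using a countable dense set of $\phi$, we obtain from \eqref{eq:reaction}
\begin{equation}\label{eq:sign}
\kappa\,\mu_t\mres\pa\Omega+\lambda_{V_t}\ge0\qquad\text{for a.e.\ }t.
\end{equation}
Let $f$ be the density of the absolutely continuous part of $\lambda_{V_t}$ with respect to $\mu_t$. By \eqref{eq:reaction}, the field $\mathbf h$ of Theorem \ref{thm:menne} satisfies $\mathbf h\cdot\nn=-\kappa-f$ on the wall. But $V_t$ is integral by Proposition \ref{prop:density}, so $\mathbf h\cdot\nn=-\kappa$ there, and $f=0$. The absolutely continuous part of \eqref{eq:sign} now says that $\kappa\ge0$ $\mu_t$-a.e.\ on $\pa\Omega$.
\end{proof}

\subsection{Convex walls in the plane}
In this subsection $n=1$ and all $\beta_i$ are zero. Fix $\psi\in C^1_c(\cN\times(0,\infty);[0,1])$ with $\kappa\ge c_0>0$ on its support. Choose $0<t_1<t_2$ and a compact $K\subset\cN$ with $\spt\psi\subset K\times[t_1,t_2]$, and a compact neighborhood $K'\subset\cN$ of $K$. The constants $c,C>0$ may depend on these choices and on the data, but not on the small parameters $\eps,\delta,\ell$. The \emph{contact set} is
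\[
Z^\eps=\spt\mu^\eps\cap\big((K\cap\pa\Omega)\times[t_1,t_2]\big).
\]
The next lemma uses the minimality of $\cP^\eps$, and not just \eqref{eq:EL}.

\begin{lemma}\label{lem:contact}
For small $\eps$ and every $(p,t_0)\in Z^\eps$,
\[
\int_{B_{2\eps}(p)\times(t_0-\eps^2,\,t_0+\eps^2)}|S\nn|^2\,d\mu^\eps\ge c\,\eps^3.
\]
\end{lemma}
\begin{proof}
Let $\gamma$ parametrize the wall by arclength, with $\gamma(0)=p$. For $s\le1$ put $Q_s=(-s,s)^2\times(0,s)$, and on $Q_1$ let
\[
\Phi(\xi)=\big(\gamma(\eps\xi_1)-\eps\xi_3\,\nn(\gamma(\eps\xi_1)),\ t_0/\eps+\eps\xi_2\big).
\]
The maps $\eps^{-1}\Phi$ are $C^1$ and uniformly bi-Lipschitz. Let $u(\xi)$ be the label of $\cP^\eps$ at $\Phi(\xi)$. Let $a(s)$ be the area of the jump set of $u$ in $Q_s$, and let $w_i(s)=\Leb^3(Q_s\cap\{u\ne i\})$.

Compare $\cP^\eps$ with the partition obtained by giving all of $\Phi(Q_s)$ the label $i$. The weight $e^{-z/\eps}$ varies by a factor at most $e^2$ on $\Phi(Q_1)$, and the wall carries no energy. Hence $a(s)\le Cw_i'(s)$ for a.e.\ $s<1$; in particular $a(1)\le C$. The isoperimetric inequality in the halfspace gives
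\[
w_i^{2/3}\le C(a+w_i')\le Cw_i'.
\]
Since $(p,t_0)\in\spt\mu^\eps$, we have $w_i(s)>0$ for all $s>0$. Integrating,
\begin{equation}\label{eq:vol}
w_i(s)\ge cs^3\qquad\text{for all $i$ and }0<s\le1.
\end{equation}

Suppose the lemma fails along a sequence, with corresponding functions $u_k$. The vectors $\pa_1\Phi$ and $\pa_2\Phi$ are orthogonal to $\nn$, and $|S^\perp e|\le|S\nn|$ for every unit vector $e\perp\nn$. Using $a(1)\le C$ and the Cauchy--Schwarz inequality, we see that $(|\pa_1u_k|+|\pa_2u_k|)(Q_1)\to0$. So a subsequence converges in $L^1(Q_1)$ to a function of $\xi_3$ alone, with bounded variation and finitely many values. Such a function is constant on some $Q_s$. This contradicts \eqref{eq:vol}.
\end{proof}

\begin{proposition}\label{prop:convex}
If $n=1$ and all $\beta_i$ are zero, then $\mu_t(\pa\Omega\cap\{\kappa>0\})=0$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
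It suffices to show that $\int_{\pa\Omega\times\R}\psi\,d\mu=0$ for each $\psi$ as above.

\smallskip\noindent\emph{Step 1: estimates on thin slabs.} For the integers $k$ with $k\eps^2\in[t_1-\eps^2,t_2+\eps^2]$, put
\[
I_k=\{|t-k\eps^2|\le3\eps^2\},\qquad A_k=\eps^{-2}\int_{\{|t-k\eps^2|<4\eps^2\}}(1+|H|)\,d\mu^\eps.
\]
By Lemma \ref{lem:energy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ak}
\sum_k\eps^2(A_k+A_k^2)\le C.
\end{equation}
We claim that, for $p\in K$ and small $s,\ell>0$,
\begin{gather}
\int_{(K'\cap\{d\le s\})\times I_k}|S\nn|^2\,d\mu^\eps\le Cs\,\eps^2A_k,\label{eq:tilt}\\
\mu^\eps(B_{2\ell}(p)\times I_k)\le C\ell\,\eps^2A_k.\label{eq:mass}
\end{gather}

Let $\zeta_k(t)$ be a cutoff equal to $1$ on $I_k$, supported in $\{|t-k\eps^2|<4\eps^2\}$, with $\eps^2|\zeta_k'|\le2$. Let $\phi,\phi_1\in C^1_c(\cN;[0,1])$ satisfy $\phi=1$ on $K'$ and $\phi_1=1$ on $\spt\phi$. We use three fields in \eqref{eq:horizontal2}.
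\begin{itemize}
\item The field $\zeta_k\phi\,\eta(d/2s)\nn$ vanishes on the wall and gives \eqref{eq:tilt}.
\item The field $\zeta_k\phi_1\nn$ gives $\lambda^\eps(\zeta_k\phi_1)\le C\eps^2A_k$.
\item The field $\zeta_k\phi\nabla f$, with $f=(\ell^2+|x-p|^2)^{1/2}$, then gives $\int\zeta_k\phi\,S:\nabla^2f\,d\mu^\eps\le C\eps^2A_k$.
\end{itemize}
The Hessian of $f$ is nonnegative, and is at least $c/\ell$ times the identity on $B_{2\ell}(p)$. The trace of the $2$-plane $S$ over $\R^2\times\{0\}$ is at least $1$. So the last estimate implies \eqref{eq:mass}.

\smallskip\noindent\emph{Step 2: a neighborhood of the contact set has small mass.} Let $Z_k$ be the set of $p$ such that $(p,t')\in Z^\eps$ for some $|t'-k\eps^2|\le2\eps^2$. By Lemma \ref{lem:contact} and \eqref{eq:tilt} with $s=2\eps$, a $5\eps$-separated subset of $Z_k$ has at most $CA_k$ points. So if $5\eps\le\ell$, then $Z_k$ is covered by at most $CA_k$ balls of radius $\ell$ centered in $K$. Define
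\[
U=\bigcup_{(p,t')\in Z^\eps}B_\ell(p)\times(t'-\eps^2,t'+\eps^2).
\]
The part of $U$ where $|t-k\eps^2|\le\eps^2$ lies over the doubles of these balls. By \eqref{eq:mass}, \eqref{eq:Ak} and Lemma \ref{lem:energy},
\begin{equation}\label{eq:bad}
\mu^\eps(U)\le C\ell\sum_k\eps^2A_k^2\le C\ell,\qquad\int_U(1+|H|)\,d\mu^\eps\le C\ell^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the balance of forces away from the contact set.} Choose a $C^1$ function $0\le\varphi\le1$ which vanishes on $Z^\eps$, equals $1$ outside $U$, and satisfies $|\nabla\varphi|\le C/\ell$ and $|\pa_t\varphi|\le C/\eps^2$. Let $b_\delta=1-\eta(2d/\delta)$, which equals $1$ on the wall and vanishes where $d\ge\delta$. The field $g=\psi\varphi b_\delta\nn$ vanishes on $\spt\lambda^\eps$, so the right side of \eqref{eq:horizontal2} is zero.

In the plane $\nabla\nn=\kappa\,\mathbf t\otimes\mathbf t$, where $\mathbf t\perp\nn$ is a unit vector, and $|S\mathbf t|^2+|S\nn|^2\ge1$. Also $\nabla b_\delta\cdot S\nn\ge0$. Hence, on $\overline\Omega$,
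\[
S:\nabla g\ge c_0\,\psi\varphi b_\delta\,(1-|S\nn|^2)-b_\delta|\nabla(\psi\varphi)|\,|S\nn|.
\]
Summing \eqref{eq:tilt} over $k$ gives $\int_{\spt\psi\cap\{d\le\delta\}}|S\nn|^2d\mu^\eps\le C\delta$. We insert these estimates in \eqref{eq:horizontal2}. By \eqref{eq:bad}, the term containing $\eps^2\pa_t\varphi$ and the error made in replacing $\varphi$ by $1$ are both $O(\ell^{1/2})$. Therefore
\[
c_0\int\psi b_\delta\,d\mu^\eps\le-\int\psi b_\delta\,H\cdot\nn\,d\mu^\eps+C\big(\ell^{1/2}+\ell^{-1}\delta^{1/2}+\eps^2\big).
\]
Let $\eps\to0$ and then $\delta\to0$. By \eqref{eq:hn},
\[
c_0\int_{\pa\Omega\times\R}\psi\,d\mu\le-\int_{\pa\Omega\times\R}\psi\,h\cdot\nn\,d\mu+C\ell^{1/2}=C\ell^{1/2}.
\]
Finally let $\ell\to0$.
\end{proof}

\subsection{Arbitrary walls, short times}
In this subsection $\{V_t\}$ is any flow as in Theorem \ref{thm:short}. By \eqref{eq:reaction}, $h$ differs from the field $\mathbf h$ of Theorem \ref{thm:menne} only on the wall, and there by a multiple of $\nn$. So $h$ is orthogonal to the tangent plane, and case (II) of Lemma \ref{lem:mono} applies. The layer cake formula and \eqref{eq:ratio} give
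\[
\mu_0(F_{y,s}(\cdot,0))\le2-\delta_0+2M(4\pi s)^{-n/2}e^{-r_0^2/4s}.
\]
Hence there is $T_0=T_0(n,\Omega,r_0,\delta_0,M)>0$ such that
\begin{equation}\label{eq:gauss}
\mu_t(F_{y,s}(\cdot,t))\le2-\delta_0/2\qquad\text{for all }y\in\overline\Omega,\ 0\le t<s\le2T_0.
\end{equation}
Taking $s=t+r^2$, we get $\mu_t(B_r(y))\le Cr^n$ for all $t<T_0$ and small $r$.

\begin{proposition}\label{prop:every}
We have $\mu_{t_0}(\pa\Omega)=0$ for every $t_0\in(0,T_0)$.
\end{proposition}
\begin{proof}
Suppose not. Choose $\phi\in C^1_c(\pa\Omega;[0,1])$ with $\int_{\pa\Omega}\phi\,d\mu_{t_0}=2m>0$. Let $K$ be the closed unit neighborhood of $\spt\phi$ and let $\pi$ be the nearest point projection onto the wall. For small $r$ put
\[
e_r=r+\int_{t_0-r^2}^{t_0}\int_K|h|^2\,d\mu_t\,dt,\qquad\gamma_r=e_r^{1/4}.
\]
Both tend to zero with $r$. Pick $t_r\in(t_0-r^2,t_0)$ such that $V_{t_r}$ is integral, satisfies Definition \ref{def:brakke}(a), and has $\int_K|h|^2d\mu_{t_r}\le e_r/r^2$.

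The function $\varphi=(\phi\circ\pi)\big(1-\eta(2d^2/(\gamma_rr)^2)\big)$ is admissible in \eqref{eq:brakke}, and $|\nabla\varphi|\le C/(\gamma_rr)$. Therefore
\[
2m\le\mu_{t_r}(\varphi)+\frac C{\gamma_rr}(Mr^2e_r)^{1/2}\le\mu_{t_r}(\varphi)+C\gamma_r.
\]
So for small $r$ the set $\spt\varphi\subset\{|d|\le\gamma_rr\}$ has $\mu_{t_r}$-measure at least $m$.

Cover $\spt\varphi$ by at most $Cr^{-n}$ balls $B_r(y_l)$ with $y_l\in\spt\phi$, such that the balls $B_{4r}(y_l)$ have bounded overlap. Each has mass at most $Cr^n$. So at least $cr^{-n}$ of them contain mass at least $cr^n$ of $\spt\varphi$. One of these, with center $y_r$, satisfies
\[
\mu_{t_r}(B_r(y_r)\cap\{d\le\gamma_rr\})\ge cr^n,\qquad\int_{B_{4r}(y_r)}|h|^2\,d\mu_{t_r}\le Cr^{n-2}e_r.
\]
Rescale $V_{t_r}$ by $x\mapsto(x-y_r)/r$. By \eqref{eq:varbound} and Theorem \ref{thm:allard}(b), along a sequence $r\to0$ the rescalings converge in $B_3$ to an integral varifold $V$, and the rescaled walls converge to a hyperplane $\Pi$. Since $\gamma_r\to0$, we have $\|V\|(\Pi\cap\overline B_1)\ge c$. Hence $\|V\|$ has density at least $1$ at some $p\in\Pi\cap\overline B_1$.

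Choose $p_r\in\pa\Omega$ with $(p_r-y_r)/r\to p$, and apply \eqref{eq:gauss} with $y=p_r$, $t=t_r$ and $s=t_r+Lr^2$. On $B_{3r}(y_r)$ we have $|\tilde x-p_r|=|x-p_r|+O(r^2)$, so the two terms of $F_{y,s}$ have the same limit. Thus
\[
2\int_{B_3}\rho_L(x-p)\,d\|V\|(x)\le2-\delta_0/2\qquad\text{for every }L>0.
\]
As $L\to0$ the left side has limit at least $2$, a contradiction.
\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the varifolds and grains of Section \ref{sec:limit}, with the representatives of Proposition \ref{prop:open}. By Proposition \ref{prop:initial} we may set $V_0=V_{\E_0}$, and (1) follows from right continuity.

Condition (a) of Definition \ref{def:brakke} follows from Section \ref{sec:limit} and Proposition \ref{prop:rect}, and (b) from Lemma \ref{lem:energy}. Since $\cD\ge|h|^2\mu$, identity \eqref{eq:balance} gives \eqref{eq:brakke} for all nonnegative test functions. Taking $\varphi=\phi(x/R)$, $\phi$ a cutoff, and letting $R\to\infty$ gives the energy inequality. With Proposition \ref{prop:rect} this proves (2).

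Assertions (3) and (5) are Propositions \ref{prop:density} and \ref{prop:open}. Assertion (4) follows from \eqref{eq:holder} and Propositions \ref{prop:initial} and \ref{prop:transport}. Here $v_i$ is square integrable because $\mu_{\E(t)}\le\mu_t$, and $v_i\nu_i=v_j\nu_j$ because $\nu_i=-\nu_j$ on $I_{ij}(t)$.

For (6), if $\mu_t=\mu_{\E(t)}$ and $V_t$ is rectifiable, then $V_t=V_{\E(t)}$. By (2), $h=v_i\nu_i$ on $I_{ij}(t)$ and $h=0$ on the wall. So \eqref{eq:fb} and the energy inequality are the two conditions that define a BV flow. For standard coefficients, (3) and (4) show that unit density implies $\mu_t\mres\Omega=\mu_{\E(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Combine Propositions \ref{prop:concave} and \ref{prop:convex}. The last assertion follows because $\mu_t\ll\Ha^n$ for a.e.\ $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Letting $s\to t^+$ in \eqref{eq:gauss} shows that the density of $\mu_t$ is less than $2$ wherever it exists. Since $V_t$ is integral for a.e.\ $t$, it has unit density for a.e.\ $t<T_0$. The rest is Proposition \ref{prop:every}.
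\end{proof}

\appendix
\section{A flow which concentrates on a flat wall}\label{app}

We construct a self-expanding network, in the spirit of \cite{SS}, in $\Omega=\{(x,y):y>0\}$ with standard coefficients. Its length is infinite but grows linearly in space, as permitted in \cite[Appendix B]{Scapin}. We do not claim that either our scheme or that of \cite{Scapin} produces it.

Let $0<\alpha_1<\alpha_2<\pi/2$ satisfy $\cos\alpha_1+\cos\alpha_2=1$. For $k=1,2$ and $x\ge1$, let $u_k$ solve
\[
u''=\tfrac12(1+u'^2)(u-xu'),\qquad u(1)=0,\quad u'(1)=\tan\alpha_k.
\]
The function $w=xu'-u$ satisfies $w'=-\frac x2(1+u'^2)w$, so it is positive and has Gaussian decay. Hence $u_k$ is concave, and $u_k/x$ is increasing since $(u/x)'=w/x^2$. It follows that $u_k$ is global, is positive for $x>1$, and satisfies $u_k-c_kx\to0$ for some $c_k>0$.

At a first point where $u_2'=u_1'$ we would have $u_2>u_1$, hence $u_2''>u_1''$, which is impossible. So $u_2-u_1$ is strictly increasing, and $c_2>c_1$.

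Let $\Sigma$ be the union of the segment $[-1,1]\times\{0\}$ and the graphs of $u_k(|x|)$ over $|x|\ge1$. Put $V_t=\var(\sqrt t\,\Sigma)$. As $t\to0^+$, $V_t$ converges to the multiplicity one varifold $V_0$ of the four rays $y=c_k|x|$. By the equation for $u_k$, each piece of $\sqrt t\,\Sigma$ moves by curvature, and $\int|h|^2d\mu_t=Ct^{-1/2}$ is integrable near $t=0$.

At the junctions $(\pm\sqrt t,0)$ the three unit conormals add up to a vertical vector, because $\cos\alpha_1+\cos\alpha_2=1$. This gives \eqref{eq:fb}. The junctions move horizontally, so the endpoint terms in $\frac d{dt}\mu_t(\varphi)$ cancel, and \eqref{eq:brakke} holds with equality. The five components of $\Omega\setminus\sqrt t\,\Sigma$ satisfy \eqref{eq:transport} with $v_i=h\cdot\nu_i$.

Thus $\{V_t\}$ is a unit density free boundary Brakke flow which transports its grains, and
\[
\mu_0(\pa\Omega)=0,\qquad\mu_t(\pa\Omega)=2\sqrt t.
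\]
Its symmetrization is a Brakke flow in $\R^2$ which develops mass on its axis of symmetry.

\end{document}
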